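\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Sets}{(\mathrm{Sets})}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}[1]{\widehat{#1}}

\title[Linear compactness and smooth sets]{Linear compactness and sites whose topoi are categories of smooth sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kondo and Yasuda proved that the topos of a $Y$-site is the category of smooth sets of its absolute Galois monoid if, over each object, the Galois groups are finite or the coverings have countable cofinality. We replace finiteness by linear compactness with respect to normal subgroups. This is required over one object only, and only modulo countably many coverings. We prove that the linearly compact groups form the largest class, closed under finite subdirect products, for which the theorem holds. We also give a necessary and sufficient condition for a given fiber functor to be an equivalence.

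We then drop the assumption that there are enough Galois coverings. Finiteness of the sets of amalgams still yields an equivalence for a suitable grid, whereas finiteness of the hom sets does not.
\end{abstract}

\maketitle

\section{Introduction}
Section~\ref{sec:KY} recalls the theorem that we improve. Our results are stated in Sections~\ref{sec:intro main}--\ref{sec:intro nonGalois} and compared with earlier work in Section~\ref{sec:earlier}. Section~\ref{sec:contents} is a guide to the proofs.

\subsection{}\label{sec:KY}
Kondo and Yasuda \cite{KY} extended Galois theory to a class of sites called $Y$-sites. The role of a separable closure is played by a \emph{grid}. A grid determines a monoid $M$, the \emph{absolute Galois monoid}, and a \emph{fiber functor} $\omega$ from the topos to the category of smooth $M$-sets. (We recall the definitions in Section~\ref{sec:grids}.) They consider two cardinality conditions on an object $X$.
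\begin{enumerate}
\item[(C1)] The set $\Hom_X(Y,Z)$ is finite for all coverings $Y$, $Z$ of $X$.
\item[(C2)] There is a countable set of coverings of $X$ such that every covering of $X$ is dominated by one of them.
\end{enumerate}
Their main theorem \cite[Theorem 5.8.1]{KY} says that $\omega$ is an equivalence, for every grid, if each object satisfies (C1) or (C2). A grid then exists \cite[Proposition 6.2.1]{KY}. Some hypothesis is needed \cite[\S 15]{KY}.

They leave three questions open.
\begin{enumerate}
\item[(a)] What is a necessary and sufficient condition for $\omega$ to be an equivalence \cite[\S 19]{KY}?
\item[(b)] Must the first derived limit of the Galois groups be trivial when the topos comes from a locally prodiscrete monoid \cite[\S 19.4]{KY}?
\item[(c)] What can replace the assumption that there are enough Galois coverings \cite[\S 1.8]{KY}?
\end{enumerate}
We determine how far (C1) can be weakened, and we answer these questions.

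\subsection{The main theorem}\label{sec:intro main}
\begin{defn}
A normal subgroup $N$ of a group $G$ is \emph{linearly compact in $G$} if the following holds: every family of cosets of normal subgroups of $G$ contained in $N$ that has the finite intersection property has non-empty intersection. We call $G$ \emph{linearly compact} if this holds for $N=G$.
\end{defn}

No topology is involved. A group with the minimal condition on normal subgroups is linearly compact. Examples are finite groups, simple groups, $(\Q_p/\Z_p)^n$, and $\mathrm{SL}_n(k)$ for any field $k$. The group $\Z$ is not linearly compact, as the congruences $3x\equiv 1 \pmod{2^n}$ show.

Let $Y$ and $Z$ be Galois coverings of $X$, and let $W$ be a Galois covering of $X$ dominating both. We write $N(Y|Z)$ for the image of $\Aut_Z(W)$ in $\Aut_X(Y)$. It is a normal subgroup that does not depend on $W$; for fields it is the Galois group of the compositum over $Z$. Our condition on $X$ is the following.
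\begin{enumerate}
\item[(L)] There is a countable set $\Sigma$ of Galois coverings of $X$ such that, for every Galois covering $Y$ of $X$, the group $N(Y|Z)$ is linearly compact in $\Aut_X(Y)$ for some $Z\in\Sigma$.
\end{enumerate}
If all Galois groups over $X$ are linearly compact, then (L) holds with $\Sigma=\{\id_X\}$. In particular (C1) implies (L). Condition (C2) is the case in which $N(Y|Z)$ can be made trivial.

\begin{thm}\label{thm:main}
Let $(\cC,J)$ be a $Y$-site in which at least one object satisfies \textup{(L)}. Then there is a grid, it is unique up to isomorphism, and its fiber functor is an equivalence from $\Shv(\cC,J)$ to the category of smooth $M$-sets.
\end{thm}

Linear compactness is the optimal replacement for finiteness. Recall that a finite subdirect product is a subgroup of $G_1\times\dots\times G_n$, with $n\geq 0$, that projects onto each factor.

\begin{thm}\label{thm:optimal}
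Let $\cG$ be a class of groups closed under isomorphisms and finite subdirect products. The following are equivalent.
\begin{enumerate}
\item Every group in $\cG$ is linearly compact.
\item If a $Y$-site has an object over which all Galois groups belong to $\cG$, then the fiber functor of every grid of this site is an equivalence.
\end{enumerate}
The class of all linearly compact groups is closed under finite subdirect products.
\end{thm}

The word ``countable'' in (L) is also optimal. Indeed, there are non-trivial surjective systems of groups indexed by $\omega_1$ with trivial limit \cite{HiSt}, and \cite[\S 15]{KY} applies to them.

\subsection{A necessary and sufficient condition}
Condition (L) is not necessary for an individual site. The exact condition depends on the grid. We regard a grid as a functor $U:\cC\to\Sets$, so that $M=\End(U)$. Fix an object $X$ and an edge element $a\in U(X)$. The Galois groups over $X$ then form a projective system $(G_i)$, and each $b\in U(X)$ defines a torsor $T_b$ under this system (Section~\ref{sec:presentation}).

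\begin{thm}\label{thm:criterion}
For any grid $U$ of any $Y$-site, the following are equivalent.
\begin{enumerate}
\item The functor $\omega$ is an equivalence.
\item The functor $\omega$ is full.
\item We have $U(Z)=Mc$ for every object $Z$ and every edge element $c\in U(Z)$.
\item All the projections $\varprojlim_j G_j\to G_i$ are surjective, and $\varprojlim T_b\neq\emptyset$ for all $b\in U(X)$.
\end{enumerate}
\end{thm}

This answers (a). Other torsors may be non-trivial even when these conditions hold, so the answer to (b) is no (Proposition~\ref{prop:R1}).

\subsection{Sites without enough Galois coverings}\label{sec:intro nonGalois}
Deleting the axiom on Galois coverings from the definition of a $Y$-site gives the notion of a $\Lambda$-connected $B$-site. For such a site we consider the following condition, made precise in Section~\ref{sec:amalgams}.
\begin{enumerate}
\item[(F)] A covering $Y\to X$ and a morphism $Z\to X$ have only finitely many amalgams up to equivalence.
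\end{enumerate}
For a $Y$-site, (F) holds if and only if every object satisfies (C1).

\begin{thm}\label{thm:nonGalois}
Let $(\cC,J)$ be a $\Lambda$-connected $B$-site. Suppose that \textup{(F)} holds, or that every object satisfies \textup{(C2)}. Then there is a grid whose fiber functor is an equivalence from $\Shv(\cC,J)$ to the category of smooth $M$-sets.
\end{thm}

Here the grid has to be chosen (Remark~\ref{rmk:choice}). Smoothness is defined by means of supports; for $Y$-sites this agrees with the definition in \cite{KY}. One cannot replace (F) by (C1): there is a $\Lambda$-connected $B$-site with finite hom sets whose topos comes from no topological monoid (Proposition~\ref{prop:nomonoid}).

\subsection{Relations to earlier work}\label{sec:earlier}
That a sufficiently homogeneous point gives an equivalence is well understood. For groups, see Caramello \cite{Ca} and the tame infinite Galois categories of Bhatt and Scholze \cite[\S 7]{BS}. For monoids, see Rogers \cite{Ro1,Ro2} and, in the linear setting, Li \cite{Li} and Di, Li and Liang \cite{DLL}. Proposition~\ref{prop:generation} is a form of this principle and is not new. What Theorem~\ref{thm:criterion} adds is that fullness suffices and that one object detects it. Our other theorems concern the conditions on a site under which such points exist.

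Compactness criteria for non-empty projective limits are classical; see Bourbaki \cite[III, \S 7.4]{Bo} and, for linearly compact modules, Jensen \cite[\S 7]{Je}. Lemma~\ref{lem:torsor} is a variant of them. Our construction of a grid, one covering at a time, is modeled on Deligne's treatment of fiber functors over algebraically closed fields \cite{De}; see also Wibmer \cite{Wi}. The converse direction in Theorem~\ref{thm:optimal} uses the ultrametric fixed point theorem of Prie\ss-Crampe \cite{PC}, and we reprove the case that we need.

For an atomic site with a final object, the case (F) of Theorem~\ref{thm:nonGalois} is the coherent case. It was treated, with a group in place of $M$, by Caramello \cite{Ca} and by Harman and Snowden \cite{HaSn}. We allow non-atomic topologies and need no final object; the method is the usual iteration of ultrapowers. The case (C2) is a Fra\"\i ss\'e construction of the kind used in \cite[Chapter 6]{Ro2}, and we include it only for completeness.

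\subsection{}\label{sec:contents}
Section~\ref{sec:grids} sets up grids as functors. Theorems~\ref{thm:criterion}, \ref{thm:main}, \ref{thm:optimal} and~\ref{thm:nonGalois} are proved, in this order, in Sections~\ref{sec:criterion}--\ref{sec:nonGalois}. Section~\ref{sec:nomonoid} gives two sites whose topoi come from no monoid.

\section{Grids, fiber functors and smooth sets}\label{sec:grids}
In this section we fix the terminology and put grids in a form that does not refer to Galois coverings. All sites are non-empty and, after passing to a skeleton, small.

\subsection{$B$-sites and $Y$-sites}
A \emph{$B$-site} is given by a category $\cC$ in which all morphisms are epimorphisms, and by a class of morphisms called \emph{coverings}, subject to three conditions.
\begin{enumerate}
\item Identities are coverings.
\item A composite $fg$ is a covering if and only if $f$ and $g$ are coverings.
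\item (Ore condition) For a covering $f:Y\to X$ and any $g:Z\to X$, there are a covering $z:W\to Z$ and a morphism $y:W\to Y$ with $fy=gz$.
\end{enumerate}
The topology $J$ consists of the sieves that contain a covering. We call the site \emph{$\Lambda$-connected} if any two objects are covered by a common object. A morphism to $X$ \emph{dominates} another one if it factors through it.

A covering $Y\to X$ is \emph{Galois} if, for every $Z$, the group $\Aut_X(Y)$ acts simply transitively on each non-empty fiber of $\Hom(Z,Y)\to\Hom(Z,X)$. A \emph{$Y$-site} is a $\Lambda$-connected $B$-site in which every covering is dominated by a Galois covering.

\subsection{Grids as functors}
Let $(\cC,J)$ be a $\Lambda$-connected $B$-site. A functor $U:\cC\to\Sets$ is \emph{flat} if its category of elements is cofiltered. We write $ub$ for $U(u)(b)$, and we say that $b$ \emph{dominates} $ub$. An element $a$ is an \emph{edge element} if $a=ub$ implies that $u$ is a covering.

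We use two facts about a flat functor without further comment. First, $ub=u'b$ implies $u=u'$, because $u$ and $u'$ are equalized by some morphism, and that morphism is an epimorphism. Second, an element that dominates an edge element is an edge element, by condition (2) above.

\begin{defn}
A \emph{grid} is a flat functor $U$ that sends coverings to surjections and has an edge element in each $U(X)$. We put $M=\End(U)$. For a presheaf $F$ we put
\[
\omega(F)=\varinjlim_{(X,\,a\in U(X))}F(X).
\]
Writing $[a,s]$ for the class of $s\in F(X)$, we let $M$ act by $m[a,s]=[ma,s]$. An element $a$ of $U$ is a \emph{support} of an element $s$ of an $M$-set if $ma=m'a$ implies $ms=m's$. An $M$-set is \emph{smooth} if each of its elements has a support.
\end{defn}

The $M$-set $\omega(F)$ is smooth, since $a$ supports $[a,s]$. Smooth sets are called uniformly continuous in \cite{Li,DLL}.

\begin{rmk}
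For a $Y$-site, these are the grids of \cite[Definition 5.5.3]{KY}. Given a grid $(\cC_0,\iota_0)$ in that sense, put $U=\varinjlim_{Z\in\cC_0}\Hom(\iota_0Z,-)$. By axiom (1) there, $U$ is flat. By axiom (4), the functor $Z\mapsto(\iota_0Z,[\id])$ is an equivalence from $\cC_0$ to the category of elements of $U$. Axioms (2) and (3) then say that edge elements exist and that coverings become surjections. Conversely, a skeleton of the category of elements of a grid $U$ satisfies the four axioms.

An element $(\alpha,\gamma_\alpha)$ of the absolute Galois monoid corresponds to the endomorphism $a\mapsto\gamma_\alpha(X,a)^{-1}a'$ of $U$, where $\alpha(X,a)=(X',a')$. This identifies the monoids and the fiber functors. In \cite{KY}, an $M$-set is smooth if each element is fixed by the stabilizer of some edge element. We check in Section~\ref{sec:presentation} that this agrees with our definition.
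\end{rmk}

Let $(Y_i,h_{ji}:Y_j\to Y_i)$ be a projective system over a directed preordered set, whose transition morphisms are coverings. We call it \emph{closed} if each covering of each $Y_i$ is dominated by some $h_{ji}$.

\begin{lem}\label{lem:closed}
If $(Y_i)$ is closed, then $U=\varinjlim_i\Hom(Y_i,-)$ is a grid.
\end{lem}
\begin{proof}
The functor $U$ is flat. Let $f:Z\to X$ be a covering and let $u:Y_i\to X$. By the Ore condition and closedness, some $uh_{ji}$ factors through $f$. Hence $U(f)$ is surjective.

By $\Lambda$-connectedness and closedness, each $X$ receives a covering $u:Y_i\to X$. If $[u]=gb$, then some covering $uh_{ji}$ factors through $g$, so $g$ is a covering. Thus $[u]$ is an edge element.
\end{proof}

\subsection{A sufficient condition for an equivalence}
\begin{prop}\label{prop:generation}
Let $U$ be a grid. Call $a\in U(X)$ a generator if $U(X)=Ma$. If every element of $U$ is dominated by a generator, then $\omega$ is an equivalence from $\Shv(\cC,J)$ to the category of smooth $M$-sets.
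\end{prop}
\begin{proof}
We begin with facts that hold for every grid. The functor $\omega$ from presheaves to $M$-sets preserves colimits and finite limits, and it sends $\Hom(-,X)$ to $U(X)$. Its right adjoint is therefore given by $R(S)(X)=\Hom_M(U(X),S)$. Since $\omega$ inverts the inclusions of covering sieves, $R(S)$ is a sheaf. Hence sheafification does not change $\omega$, and $\omega$ is also left adjoint to $R$ on sheaves.

If $F$ is a sheaf and $a\in U(X)$ is an edge element, then $s\mapsto[a,s]$ is injective on $F(X)$, because restriction along a covering is injective. So $\omega$ is faithful on sheaves. It follows that $\omega$ reflects monomorphisms and epimorphisms, and hence isomorphisms.

Now let $S$ be smooth. The counit $\omega R(S)\to S$ is $[a,\varphi]\mapsto\varphi(a)$. Any two elements of its source can be represented at the same generator $a$, and $\varphi$ is then determined by $\varphi(a)$. So the counit is injective. Each $s\in S$ is supported by a generator $a$, and then $ma\mapsto ms$ is a well-defined equivariant map. So the counit is bijective. By the triangle identity, $\omega$ inverts the unit $F\to R\omega(F)$, which is therefore an isomorphism.
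\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}: when the fiber functor is an equivalence}\label{sec:criterion}
In this section and the next, $(\cC,J)$ is a $Y$-site and $X$ is a fixed object. We describe a grid by the Galois coverings of $X$, and deduce the criterion.

\subsection{The Galois coverings of an object}\label{sec:Galois}
Let $(Y_i\to X)_{i\in I}$ represent the isomorphism classes of Galois coverings of $X$, and put $G_i=\Aut_X(Y_i)$. We write $j\geq i$ if $Y_j$ dominates $Y_i$. This makes $I$ a directed poset.

For $j\geq i$, the set $\Hom_X(Y_j,Y_i)$ is a $G_i$-torsor. Each $h$ in it defines a homomorphism $\phi_h:G_j\to G_i$ by $hg=\phi_h(g)h$, and changing $h$ conjugates $\phi_h$. The map $\phi_h$ is surjective. Indeed, for $\sigma\in G_i$ the Ore condition gives $u,v:W\to Y_j$ with $hu=\sigma hv$. Then $u=gv$ for some $g\in G_j$, and $hg=\sigma h$ because $v$ is an epimorphism. In particular,
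\begin{equation}\label{eq:transitive}
G_j \text{ acts transitively on } \Hom_X(Y_j,Y_i).
\end{equation}

For $i\in I$ and a finite set $F\subset I$, choose $k$ above $i$ and $F$, and put
\begin{equation}\label{eq:N}
N_{i,F}=\text{the image in $G_i$ of }\ \bigcap_{j\in F}\ker(G_k\to G_j).
\end{equation}
By the surjectivity just proved, this is a normal subgroup that is independent of all choices. It decreases as $F$ grows, and $N_{i,\{j\}}=N(Y_i|Y_j)$.

\subsection{A presentation of a grid}\label{sec:presentation}
Let $U$ be a grid. The fibers of $U(Y_i)\to U(X)$ are $G_i$-torsors, since they are non-empty and any two elements are dominated by a third. Fix an edge element $a\in U(X)$, and choose $a_i\in U(Y_i)$ above $a$ for each $i$. For $j\geq i$ there is a unique $X$-morphism $h_{ji}$ with $h_{ji}a_j=a_i$. By uniqueness, $(Y_i,h_{ji})$ is a projective system. So is $\Gamma=(G_i,\phi_{h_{ji}})$.

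\begin{lem}\label{lem:presentation}
The elements $a_i$ give an isomorphism $\varinjlim_i\Hom(Y_i,-)\cong U$.
\end{lem}
\begin{proof}
The map is injective, so we must show that each element $c$ is dominated by some $a_k$. Choose $w\in U(W)$ dominating $c$ and $a$. Then $W\to X$ is a covering, so there is an $X$-morphism $Y_k\to W$. This is a covering too, and we lift $w$ to $U(Y_k)$. The lift lies above $a$, hence in $G_ka_k$.
\end{proof}

Let $U'$ be a grid and let $b\in U'(X)$. The fibers of $U'(Y_i)\to U'(X)$ over $b$ form a $\Gamma$-torsor $T_b$, that is, a projective system of $G_i$-torsors with equivariant transition maps. Yoneda's lemma gives a bijection
\begin{equation}\label{eq:fiber}
\{m:U\to U'\mid ma=b\}\cong\varprojlim T_b,\qquad m\mapsto(ma_i)_i .
\end{equation}
In particular, the elements $k\in M$ that fix $a$ correspond to the families $(g_i)\in\varprojlim G_i$, by the rule $ka_i=g_ia_i$.

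Suppose that $m,m'\in M$ satisfy $ma=m'a$. Then $m'a_i=g_ima_i=m(g_ia_i)$ for a compatible family $(g_i)$, so $m'=mk$ with $ka=a$. Hence an element of an $M$-set is supported by $a$ if and only if it is fixed by the stabilizer of $a$. Every element of $U$ is dominated by an edge element, so the two notions of smoothness agree.

\subsection{Proof of Theorem~\ref{thm:criterion}}
Clearly (1) implies (2).

Assume (2). Since $X$ and $a$ were arbitrary, to prove (3) it suffices to show that $U(X)=Ma$. By \eqref{eq:fiber}, we have $b\in Ma$ if and only if $\varprojlim T_b\neq\emptyset$. Each $m\in M$ induces a morphism of torsors $T_b\to T_{mb}$, which must be an isomorphism. Hence $b\in Ma$ if and only if $mb\in Ma$. In other words, the characteristic function $\chi:U(X)\to\{0,1\}$ of $Ma$ is equivariant for the trivial action on $\{0,1\}$.

The constant presheaf $\{0,1\}$ is a sheaf, because covering sieves are connected by the Ore condition. By fullness, $\chi$ comes from a morphism from the sheafification of $\Hom(-,X)$ to this sheaf, that is, from a section over $X$. Thus $\chi$ is constant. As $\chi(a)=1$, we obtain (3).

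Assume (3). The limits $\varprojlim T_b$ are non-empty by \eqref{eq:fiber}. Let $g\in G_i$. Since $a_i$ is an edge element, some $k\in M$ satisfies $ka_i=ga_i$. This $k$ fixes $a$, so it gives an element of $\varprojlim G_j$ above $g$. This proves (4).

Assume (4). Let $y\in U(Y_i)$ lie above $b\in U(X)$, and choose $m$ with $ma=b$. Then $y=m(ga_i)$ for some $g\in G_i$, and $ga_i=ka_i$ for some $k\in M$. So each $a_i$ is a generator. Lemma~\ref{lem:presentation} and Proposition~\ref{prop:generation} give (1). \qed

\section{Proof of Theorem~\ref{thm:main}: linearly compact Galois groups}
We first trivialize torsors. The same lemma, applied to a system of quotients of a single Galois group, then produces a grid.

\subsection{Torsors}
Formula \eqref{eq:N} makes sense for any projective system $(G_i)_{i\in I}$ of groups with surjective transition maps. We say that such a system satisfies (L) if there is a countable set $\Sigma\subset I$ such that, for each $i$, the group $N_{i,\{j\}}$ is linearly compact in $G_i$ for some $j\in\Sigma$. This property of $j$ persists when $j$ is increased.

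\begin{lem}\label{lem:torsor}
Suppose that $(G_i)$ satisfies \textup{(L)}, and let $T$ be a torsor under it. Then $\varprojlim T\to T_{i_0}$ is surjective for every $i_0$.
\end{lem}
\begin{proof}
The transition maps of $T$ are surjective. Call a family $(t_j\in T_j)_{j\in B}$, with $B\subset I$, \emph{consistent} if each finite subfamily is the image of an element of some $T_k$. A consistent family with $B=I$ is an element of $\varprojlim T$.

We may assume that $\Sigma$ is an increasing sequence starting at $i_0$. Lift a given element of $T_{i_0}$ successively along this sequence. By Zorn's lemma, the result extends to a maximal consistent family $(t_j)_{j\in B}$.

Suppose that $i\notin B$. For finite $F\subset B$, let $C_F$ be the set of elements of $T_i$ that are consistent with $(t_j)_{j\in F}$. For large $k$, the elements of $T_k$ above $(t_j)_{j\in F}$ form one orbit of $\bigcap_{j\in F}\ker(G_k\to G_j)$. Hence $C_F$ is an orbit of $N_{i,F}$. The sets $C_F$ decrease as $F$ grows. Since $\Sigma\subset B$, the groups $N_{i,F}$ eventually lie in a fixed subgroup that is linearly compact in $G_i$. So $\bigcap_FC_F\neq\emptyset$, which contradicts maximality.
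\end{proof}

\subsection{Existence of a grid}
\begin{prop}\label{prop:existence}
If $X$ satisfies \textup{(L)}, then $(\cC,J)$ has a grid.
\end{prop}
\begin{proof}
A \emph{cone} on a finite set $F\subset I$ is a family of $X$-morphisms $(u_j:Y_k\to Y_j)_{j\in F}$ with a common source. Two cones are equivalent if they become equal after composition with $X$-morphisms from some $Y_l$. By \eqref{eq:transitive}, this is an equivalence relation, and two cones with the same source $Y_k$ are equivalent exactly when they differ by an element of $G_k$. A \emph{coherent family} on $B\subset I$ consists of a class $\xi_F$ of cones for each finite $F\subset B$, compatibly with restriction.

We may assume that $\Sigma$ is a finite or infinite strictly increasing sequence. Choosing morphisms between its consecutive terms gives a coherent family on $\Sigma$. Extend it by Zorn's lemma to a maximal coherent family, defined on $B$ say.

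Suppose that $i\notin B$. For finite $F\subset B$, let $E_F$ be the set of classes of cones on $F\cup\{i\}$ that restrict to $\xi_F$. The group $G_i$ acts on $E_F$ through the component $u_i$. Represent $\xi_F$ by a cone $(u_j)$ with source $Y_k$, where $k\geq i$. For $v:Y_l\to Y_k$ over $X$, composition with $v$ is a map of $G_i$-torsors $\Hom_X(Y_k,Y_i)\to\Hom_X(Y_l,Y_i)$, hence a bijection. So every element of $E_F$ is obtained by adjoining to $(u_j)$ some $u\in\Hom_X(Y_k,Y_i)$. Two choices $u$, $u'$ give the same class if and only if $u'=ug$ for some $g\in G_k$ with $u_jg=u_j$ for all $j\in F$. This means that $u'\in N_{i,F}u$. Thus $(E_F)$ is a torsor under the system $(G_i/N_{i,F})_F$.

Choose $j\in\Sigma$ such that $N_{i,\{j\}}$ is linearly compact in $G_i$, and restrict to the sets $F$ containing $j$. The kernel of $G_i/N_{i,F}\to G_i/N_{i,\{j\}}$ is linearly compact in $G_i/N_{i,F}$, as one sees by taking inverse images of cosets in $G_i$. So this system satisfies (L), with a single index in the role of $\Sigma$. By Lemma~\ref{lem:torsor}, $\varprojlim E_F\neq\emptyset$. This extends the family to $B\cup\{i\}$, a contradiction. Hence $B=I$.

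For $j\geq i$, there is a unique $X$-morphism $h_{ji}$ such that $u_i=h_{ji}u_j$ for the cones in $\xi_{\{i,j\}}$. The classes $\xi_{\{i,j,k\}}$ show that $(Y_i,h_{ji})$ is a projective system. Any covering of $Y_i$ is dominated by some $X$-morphism $Y_k\to Y_i$, and so by $h_{ki}$, in view of \eqref{eq:transitive}. The system is therefore closed, and Lemma~\ref{lem:closed} applies.
\end{proof}

\subsection{End of the proof}
Let $X$ satisfy (L). A grid exists by Proposition~\ref{prop:existence}. For any grid $U$, Lemma~\ref{lem:torsor} applies to $\Gamma$ itself and to each $T_b$. So condition (4) of Theorem~\ref{thm:criterion} holds, and $\omega$ is an equivalence.

Let $U'$ be another grid, with an edge element $a'\in U'(X)$. By \eqref{eq:fiber} and Lemma~\ref{lem:torsor}, there is $m:U\to U'$ with $ma=a'$. The elements $ma_i$ lie above $a'$ and define the same morphisms $h_{ji}$. Applying Lemma~\ref{lem:presentation} to both grids, we see that $m$ is an isomorphism. This proves Theorem~\ref{thm:main}. \qed

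\section{Proof of Theorem~\ref{thm:optimal}: linear compactness is necessary}
Given a group that is not linearly compact, we construct a non-trivial torsor under a system of its subdirect powers. We then turn this torsor into a grid whose fiber functor is not full.

\subsection{Subdirect products}
\begin{lem}\label{lem:subdirect}
A finite subdirect product of linearly compact groups is linearly compact.
\end{lem}
\begin{proof}
By induction it suffices to treat $H\subset G_1\times G_2$, with surjective projections $p_1$, $p_2$. Let $(C_\alpha)$ be a family of cosets of normal subgroups of $H$ with the finite intersection property. We may assume that it is closed under finite intersections. The sets $p_1(C_\alpha)$ are cosets of normal subgroups of $G_1$, so they have a common element $g_1$. The sets $C_\alpha\cap p_1^{-1}(g_1)$ again form a downward directed family of cosets of normal subgroups of $H$. Their images in $G_2$ have a common element $g_2$. Then $(g_1,g_2)$ lies in every $C_\alpha$.
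\end{proof}

\subsection{Contractions}\label{sec:contractions}
Let $G$ be a group that is not linearly compact. Let $\lambda$ be the least cardinality of a family of cosets that witnesses this; it is infinite. Enumerate such a family, and for $\alpha<\lambda$ let $\gamma_\alpha$ be the intersection of the members of index at most $\alpha$. By minimality, $\gamma_\alpha$ is non-empty, so it is a coset of a normal subgroup $N_\alpha$. Put
\[
\wh G=\varprojlim_{\alpha<\lambda}G/N_\alpha .
\]
The element $\gamma=(\gamma_\alpha)$ of $\wh G$ is not in the image of $G$. We suppress the map $G\to\wh G$ from the notation.

For $\eta,\eta'\in\wh G$, let $d(\eta,\eta')$ be the least $\alpha$ with $\eta_\alpha\neq\eta'_\alpha$, or $\lambda$ if $\eta=\eta'$. Then
\begin{equation}\label{eq:ultra}
d(\eta,\eta'')\geq\min\{d(\eta,\eta'),d(\eta',\eta'')\}.
\end{equation}
A map $x$ from a subset of $\wh G$ to $\wh G$, or to $G$, is a \emph{contraction} if $x(\eta)_\alpha=x(\eta')_\alpha$ for all $\alpha<\lambda$ with $\alpha\leq d(\eta,\eta')$. Contractions on a given subset form a group under pointwise multiplication.

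\begin{lem}\label{lem:contraction}
\begin{enumerate}
\item Let $F\subset\wh G$ be finite, let $\eta\notin F$, and let $\theta\in\wh G$. A contraction $x:F\to\wh G$ extends to a contraction on $F\cup\{\eta\}$ with $x(\eta)\in G\theta$.
\item Every contraction $x:\wh G\to\wh G$ has a fixed point.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $F\neq\emptyset$. Choose $\eta'\in F$ with $\alpha=d(\eta,\eta')$ maximal. Since $G\to G/N_\alpha$ is surjective, there is $x(\eta)\in G\theta$ with $x(\eta)_\alpha=x(\eta')_\alpha$. For $\eta''\in F$ we have $d(\eta,\eta'')\leq\alpha$, and so $d(\eta,\eta'')\leq d(\eta',\eta'')$ by \eqref{eq:ultra}. Hence the extension is a contraction.

(2) We define nested cosets $\zeta_\alpha\in G/N_\alpha$ by recursion. The cosets $\zeta_\beta$ with $\beta<\alpha$ have a common element, by the minimality of $\lambda$. So there is $\eta\in\wh G$ with $\eta_\beta=\zeta_\beta$ for all $\beta<\alpha$. Put $\zeta_\alpha=x(\eta)_\alpha$. This is independent of $\eta$, because $x$ is a contraction. The same $\eta$ may be used at each earlier stage, so $\zeta_\alpha\subset\zeta_\beta$ for $\beta<\alpha$. Finally, $\zeta=(\zeta_\alpha)$ may itself be used as $\eta$ at every stage. Hence $x(\zeta)=\zeta$.
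\end{proof}

For a finite, possibly empty, subset $F\subset\wh G$, put
\begin{align*}
\Gamma_F&=\{y:F\to G\mid y\text{ is a contraction}\},\\
T_F&=\{y:F\to G\mid \eta\mapsto y(\eta)\gamma^{-1}\eta\text{ is a contraction}\}.
\end{align*}

\begin{prop}\label{prop:torsor}
The groups $\Gamma_F$ are subdirect powers of $G$, and they form a projective system with surjective restriction maps. The sets $T_F$ form a torsor under this system, and $\varprojlim T_F=\emptyset$.
\end{prop}
\begin{proof}
The subgroup $\Gamma_F\subset G^F$ contains the constant maps, so it is subdirect. By Lemma~\ref{lem:contraction}(1), the restriction maps are surjective and $T_F\neq\emptyset$. If $y\in T_F$ and $y'\in G^F$, then $y'\in T_F$ if and only if $y'y^{-1}\in\Gamma_F$. So $T_F$ is a $\Gamma_F$-torsor.

An element of the limit is a map $y:\wh G\to G$ such that $\eta\mapsto y(\eta)\gamma^{-1}\eta$ is a contraction. At a fixed point $\zeta$ of this contraction, $y(\zeta)\in G$ would map to $\gamma$. This is impossible.
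\end{proof}

\subsection{A fiber functor that is not full}\label{sec:CH}
Let $H=(H_i,\phi_{ji})$ be a projective system of groups over a directed poset, with surjective transition maps. As in \cite[\S 9.2]{KY}, let $\cC_H$ be the category whose objects are the indices, with $\Hom(j,i)=H_i$ for $j\geq i$ and no other morphisms. The composite of $h':k\to j$ and $h:j\to i$ is $h\phi_{ji}(h')$. Declare every morphism to be a covering. Then $\cC_H$ is a $Y$-site, and every morphism $j\to i$ is Galois with group $\ker\phi_{ji}$.

An $H$-torsor $S$ gives a grid $U_S$ with $U_S(i)=S_i$. A morphism $h:j\to i$ acts by the transition map followed by multiplication by $h$. All elements are edge elements.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Theorem~\ref{thm:main} shows that (1) implies (2), and Lemma~\ref{lem:subdirect} is the last assertion. Suppose that $G\in\cG$ is not linearly compact. With the notation above, put
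\[
H_F=(\Gamma_F\times\Gamma_F)\rtimes\Z/2\Z,\qquad
S_F=(\Gamma_F\times T_F)\sqcup(T_F\times\Gamma_F),
\]
where $\Z/2\Z$ acts by exchanging the two coordinates. Then $S$ is an $H$-torsor. The Galois groups over the object $\emptyset$ of $\cC_H$ are the groups $\Gamma_F\times\Gamma_F$, and these belong to $\cG$.

The set $S_\emptyset$ has two points, one in each summand. Suppose that an endomorphism $m$ of $U_S$ sends the first to the second. It then restricts to compatible $(\Gamma_F\times\Gamma_F)$-equivariant maps
\[
\Gamma_F\times T_F\to T_F\times\Gamma_F .
\]
By equivariance under the second factor, the first coordinate of $m(1,t)$ does not depend on $t\in T_F$. These first coordinates form an element of $\varprojlim T_F$, contrary to Proposition~\ref{prop:torsor}. So condition (3) of Theorem~\ref{thm:criterion} fails, and the fiber functor of $U_S$ is not full.
\end{proof}

\subsection{An equivalence with non-trivial first derived limit}
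\begin{prop}\label{prop:R1}
There is a $Y$-site with a final object, and a grid, such that $M$ is a prodiscrete group and $\omega$ is an equivalence, but $R^1\varprojlim G_i$ is non-trivial for the Galois groups over the final object.
\end{prop}
\begin{proof}
Take $\cC_\Gamma$ for $\Gamma=(\Gamma_F)$ as above, with the grid given by the trivial torsor. The object $\emptyset$ is final, and $M$ is the group $\varprojlim\Gamma_F$ acting by right translations. The set $R^1\varprojlim\Gamma_F$ classifies torsors, so it is non-trivial by Proposition~\ref{prop:torsor}. By Theorem~\ref{thm:criterion}, it remains to extend each contraction $y:F\to G$, with $F\neq\emptyset$, to $\wh G$.

Order $F$ linearly, and let $r(\eta)$ be the first element of $F$ at which $d(\eta,-)$ is maximal. Then $r$ is the identity on $F$. We claim that $d(r\eta,r\eta')\geq\alpha$, where $\alpha=d(\eta,\eta')$. If $d(\eta,r\eta)<\alpha$ or $d(\eta',r\eta')<\alpha$, then $d(\eta,-)$ and $d(\eta',-)$ agree on $F$, so $r\eta=r\eta'$. Otherwise the claim follows from \eqref{eq:ultra}. Hence $y\circ r$ is a contraction extending $y$.
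\end{proof}

\section{Proof of Theorem~\ref{thm:nonGalois}: removing the Galois coverings}\label{sec:nonGalois}
In this section $(\cC,J)$ is a $\Lambda$-connected $B$-site. Under (F), we obtain a grid from the compactness theorem, and then enlarge it until it has enough endomorphisms.

\subsection{Amalgams}\label{sec:amalgams}
An \emph{amalgam} of a covering $f:Y\to X$ and a morphism $g:Z\to X$ is a triple $(W,y,z)$ as in the Ore condition. A morphism of amalgams is a morphism compatible with $y$ and $z$; it is automatically a covering. Two amalgams are \emph{equivalent} if a third maps to both. This is an equivalence relation, by the Ore condition. Condition (F) says that for each pair $(f,g)$ there are finitely many classes.

\begin{lem}\label{lem:FC1}
Condition \textup{(F)} implies that every object satisfies \textup{(C1)}. For a $Y$-site the converse holds.
\end{lem}
\begin{proof}
Distinct $X$-morphisms $u:Z\to Y$ give inequivalent amalgams $(Z,u,\id)$, because all morphisms are epimorphisms.

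For the converse, let $Y'\to Y$ be such that $Y'\to X$ is Galois. Fix an amalgam $(W,y',z)$ of $Y'\to X$ and $g$. Any amalgam of $f$ and $g$ has a refinement that maps to $W$ over $Z$ and lifts to $Y'$. The two resulting morphisms to $Y'$ differ by an element of $\Aut_X(Y')$. So there are at most $|\Aut_X(Y')|$ classes.
\end{proof}

In Sections~\ref{sec:firstgrid} and~\ref{sec:enlarge} we assume (F). For each pair $(f,g)$ we fix finitely many representatives of the classes, and call them the \emph{chosen amalgams}.

\subsection{A first grid}\label{sec:firstgrid}
\begin{lem}\label{lem:firstgrid}
There exists a grid.
\end{lem}
\begin{proof}
Let $\cD$ be the category of coverings of a fixed object $X$. Its hom sets are finite, by Lemma~\ref{lem:FC1}. Consider the following conditions on a functor $V:\cD\to\Sets$.
\begin{enumerate}
\item $V(X)\neq\emptyset$, and distinct parallel morphisms agree on no element.
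\item Each map $V(u)$ is surjective.
\item Each element of $V(Y)\times V(Z)$ lifts to $V(W)$ for a chosen amalgam $W$ of $Y\to X$ and $Z\to X$.
\end{enumerate}
Together with functoriality, these are first-order sentences in a language with one sort for each object of $\cD$.

Given finitely many instances of (2) and (3), we build a sequence $X=X_0\leftarrow X_1\leftarrow\cdots$ in $\cD$. At stage $n$, the given instances concern only finitely many elements and pairs of elements of $\Hom_\cD(X_n,-)$. Each required lift exists on a covering of $X_n$, by the Ore condition for (2) and by the definition of equivalence for (3). Let $X_{n+1}\to X_n$ be a covering that dominates all these coverings. Then $\varinjlim_n\Hom_\cD(X_n,-)$ satisfies (1) and the given instances.

By the compactness theorem, some $V$ satisfies all the conditions. By (1) and (3), its elements form a directed preordered set and index a projective system in $\cC$. This system is closed by (2). Now apply Lemma~\ref{lem:closed}.
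\end{proof}

\subsection{Enlarging a grid}\label{sec:enlarge}
\begin{lem}\label{lem:enlarge}
Every grid $Q$ is a subfunctor of a grid $Q'$ with the following properties.
\begin{enumerate}
\item Edge elements of $Q$ are edge elements of $Q'$.
\item If $P\subset Q$ is a flat subfunctor that contains an edge element of $Q$, then every morphism $m:P\to Q$ extends to a morphism $Q\to Q'$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1.} Let $f:Y\to X$ be a covering. Suppose that $fy=gz$, where $y\in Q(Y)$ and $z\in Q(Z)$ is an edge element. Then $(y,z)$ lifts to $Q(W)$ for a chosen amalgam $W$. Indeed, take an element of some $Q(W')$ that dominates $y$ and $z$. It makes $W'$ an amalgam. Take a common refinement $W''$ of $W'$ and a chosen amalgam $W$, lift the element along the covering $W''\to W'$, and map it to $Q(W)$.

\emph{Step 2.} Let $D$ be the set of finite sets of elements of $Q$. Choose an ultrafilter on $D$ that contains $\{e\in D\mid q\in e\}$ for each element $q$. Let $Q^*\supset Q$ be the objectwise ultrapower. It sends coverings to surjections, and $ux=u'x$ in $Q^*$ implies $u=u'$. If an edge element of $Q$ equals $ux$ with $x$ in $Q^*$, then $u$ is a covering. Call an element of $Q^*$ \emph{anchored} if it dominates an edge element of $Q$. We claim:
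\begin{enumerate}
\item[$(*)$] If $f$ is a covering, $z$ is anchored, and $fy=gz$ in $Q^*$, then some element dominates both $y$ and $z$.
\end{enumerate}
For almost all $e$, the component $z_e$ is an edge element and $fy_e=gz_e$. By Step 1, $(y_e,z_e)$ lifts to one of finitely many amalgams. One of these serves for almost all $e$, which proves $(*)$. The element obtained is anchored, since it dominates $z$.

\emph{Step 3.} Let $Q'\subset Q^*$ consist of the elements dominated by anchored ones. It is a subfunctor containing $Q$. Let $y$ and $z$ be anchored, dominating edge elements $c_1$ and $c_2$ of $Q$. Choose $c$ in $Q$ dominating $c_1$ and $c_2$. By $(*)$, some anchored $z'$ dominates $z$ and $c$. By $(*)$ again, some anchored element dominates $y$ and $z'$. Hence $Q'$ is flat.

Claim $(*)$ also shows that
\begin{equation}\label{eq:saturated}
y\in Q^*,\quad fy\in Q',\quad f\text{ a covering}\quad\Longrightarrow\quad y\in Q'.
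\end{equation}
So $Q'$ sends coverings to surjections. Property (1) was noted in Step 2, and therefore $Q'$ is a grid.

\emph{Step 4.} Let $a\in P$ be an edge element of $Q$. For $e\in D$, choose $a_e\in P$ dominating $a$ and all elements of $e\cap P$. Then choose $b_e\in Q$ dominating $a_e$ and all elements of $e$. We have $a_e=f_eb_e$ for a covering $f_e$, so there is $y_e\in Q$ with $f_ey_e=m(a_e)$.

Let $q$ be an element of $Q$. For almost all $e$ we have $q\in e$, and then $q=u_eb_e$ for a unique $u_e$. Let $m'(q)\in Q^*$ be the class of $(u_ey_e)_e$. By the uniqueness of $u_e$, the map $m'$ is natural. If $q\in e\cap P$, then $q=va_e$ for some $v$. In that case $u_e=vf_e$ and $u_ey_e=m(q)$. So $m'$ extends $m$.

If $q$ dominates $a$, then $m'(q)$ maps to $m(a)\in Q$ under a covering, so $m'(q)\in Q'$ by \eqref{eq:saturated}. Every element of $Q$ is dominated by such a $q$. Hence $m'$ takes values in $Q'$.
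\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonGalois}}
Assume (F). Let $Q_0$ be a grid (Lemma~\ref{lem:firstgrid}), and put $Q_{n+1}=Q_n'$ and $U=\bigcup_nQ_n$. Then $U$ is a grid, by Lemma~\ref{lem:enlarge}(1).

Let $a,b\in U(X)$, where $a$ is an edge element, and choose $n$ with $a,b\in Q_n(X)$. The subfunctor generated by $a$ is isomorphic to $\Hom(X,-)$, so it has a morphism to $Q_n$ sending $a$ to $b$. By Lemma~\ref{lem:enlarge}(2), this extends to a morphism $Q_n\to Q_{n+1}$, then to a morphism $Q_{n+1}\to Q_{n+2}$, and so on. The union is an element $m\in M$ with $ma=b$. Thus all edge elements are generators, and Proposition~\ref{prop:generation} applies.

Assume instead that every object satisfies (C2). We build a sequence of coverings $Y_0\leftarrow Y_1\leftarrow\cdots$. Each $Y_n$ contributes countably many coverings that have to be dominated. The Ore condition lets us dominate one of them at each step, so a diagonal enumeration gives a closed sequence. Let $U$ be its grid. Then $M=\varprojlim_nU(Y_n)$ is the limit of a sequence of surjections, so it maps onto each $U(Y_n)$. Hence the classes of the identities of the $Y_n$ are generators, and Proposition~\ref{prop:generation} applies again. \qed

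\begin{rmk}\label{rmk:choice}
Not every grid will do. Let $\cC$ be the opposite of the category of finite linear orders and embeddings, with the atomic topology. It satisfies (F) and (C2). Each dense linear order $L$ without endpoints gives a grid, which sends a finite order to its set of embeddings into $L$. Take for $L$ a copy of $\Q$ followed by a copy of $\mathbb{R}$. No self-embedding sends a point of the second part into the first, for reasons of cardinality. So $\omega$ is not an equivalence, by Lemma~\ref{lem:atomic} below.
\end{rmk}

\section{Examples of topoi that come from no monoid}\label{sec:nomonoid}
We finish with two atomic sites for which no choice of grid or of monoid gives an equivalence. The second shows that (F) cannot be replaced by (C1) in Theorem~\ref{thm:nonGalois}.

\subsection{An obstruction}
We say that a topos \emph{comes from a monoid} if, for some monoid $M'$, it is equivalent to a full subcategory of the category of $M'$-sets that is closed under finite limits, colimits and subobjects. This includes the categories of smooth sets, and the category of discrete sets with a continuous action of any topological monoid.

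\begin{lem}\label{lem:atomic}
Suppose that all morphisms are coverings and that $\Shv(\cC,J)$ comes from a monoid. Then the forgetful functor restricts to a flat functor $U$ on $\cC$ that sends all morphisms to surjections. For all $x,x'\in U(X)$, some endomorphism of $U$ sends $x$ to $x'$.
\end{lem}
\begin{proof}
The forgetful functor is a point of the topos, which gives the first assertion \cite[VII.5]{MM}. The monoid $M'$ acts on $U$ by endomorphisms. Since the topology is atomic, the sheafification of $\Hom(-,X)$ has no proper non-empty subobject. Hence $M'x=U(X)$.
\end{proof}

\subsection{The examples}
\begin{prop}\label{prop:nomonoid}
There are sites of each of the following kinds whose topoi do not come from a monoid:
\begin{enumerate}
\item a $Y$-site whose Galois groups are free abelian of finite rank;
\item a $\Lambda$-connected $B$-site whose hom sets are finite.
\end{enumerate}
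\end{prop}
\begin{proof}
Apply Section~\ref{sec:contractions} with $G=\Z$, $N_n=2^n\Z$ and $\gamma=1/3\in\Z_2$. Put
\[
A_F=\{(y,n)\in\Z^F\times\Z\mid \eta\mapsto y(\eta)+n(\eta-\gamma)\text{ is a contraction}\}.
\]
These are free abelian groups of finite rank, and the restriction maps are surjective by Lemma~\ref{lem:contraction}(1). The fiber of $A_F$ over $1\in A_\emptyset=\Z$ is $T_F$. So $1$ does not lift to $\varprojlim A_F$. From now on we denote the indices by $i,j,k$ and the transition maps by $\phi$.

(1) Take the site $\cC_A$ of Section~\ref{sec:CH}, and suppose that $U$ is as in Lemma~\ref{lem:atomic}. By flatness, $U(i)$ is an $A_i$-torsor. Since the groups are abelian, an endomorphism of $U$ is translation by an element of $\varprojlim A_i$. So no endomorphism sends $x\in U(\emptyset)$ to $x+1$, a contradiction.

(2) An object is a triple $(S,\nu,\xi)$. Here $S$ is a finite set, $\nu$ assigns an index to each $s\in S$, and $\xi$ is an element of $\prod_{s\in S}A_{\nu(s)}$ taken modulo the diagonal image of $A_k$ for large $k$. This image is independent of $k$. A morphism $(S,\nu,\xi)\to(S',\nu',\xi')$ is an injection $S'\to S$ along which $\nu$ and $\xi$ restrict to $\nu'$ and $\xi'$.

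The hom sets are finite, all morphisms are epimorphisms, and the empty set gives a final object. For the Ore condition, translate two representatives so that they agree on the common subset, and glue. With the atomic topology we obtain a $\Lambda$-connected $B$-site.

Suppose that $U$ is as in Lemma~\ref{lem:atomic}. Let $X_i$ be the one-point object with index $i$; the set $U(X_i)$ is non-empty. Let $x\in U(X_j)$ and $x'\in U(X_i)$, with $j\geq i$. An element of some $U(S,\nu,\xi)$ dominates both, through points $s,s'\in S$. Put
\[
\delta(x,x')=\xi_{s'}-\phi(\xi_s)\in A_i .
\]
By flatness this is well defined, and $\delta(x,x'')=\phi\delta(x,x')+\delta(x',x'')$ whenever the terms are defined. Every endomorphism $m$ of $U$ preserves $\delta$. Computing $\delta(x,mx')$ in two ways gives
\[
\phi\delta(x,mx)+\delta(x,x')=\delta(x,x')+\delta(x',mx').
\]
Hence $t_j=\delta(x,mx)$ is independent of $x\in U(X_j)$, and $(t_j)$ belongs to $\varprojlim A_j$.

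Now consider the two-point object with both indices equal to $\emptyset$ and with $\xi=(0,1)$. It covers the final object, so it provides $x,x'\in U(X_\emptyset)$ with $\delta(x,x')=1$. An endomorphism with $mx=x'$ would lift $1$ to $\varprojlim A_j$, a contradiction.
\end{proof}

\end{document}
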